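\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Integer and non-integer indicators]{Short proofs on the integrality
of Frobenius-Schur indicators of quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov, Mason and Montgomery proved that the Drinfel'd double of a finite
group has integer Frobenius-Schur indicators when the group is symmetric,
alternating, $PSL_2(q)$, $M_{11}$, $M_{12}$ or regular nilpotent, and that
this fails for a group of order $5^6$. We give short proofs of these facts.
The symmetric and alternating groups are treated together, using a common
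transversal of two partitions. The counterexample is a group of monomial
$5\times 5$ matrices, whose double has the indicator $-25(1+\sqrt5)/2$.
\end{abstract}

\maketitle

\section{Introduction}

The higher Frobenius-Schur indicators of a character $\chi$ of a finite
group $G$ are the integers $|G|^{-1}\sum_{a\in G}\chi(a^n)$. They have been
extended to semisimple Hopf algebras over $\CC$ \cite{LM,KSZ}: if $\Lambda$
is the normalized integral, the $n^{th}$ indicator of $\chi$ is
$\chi(\Lambda_1\Lambda_2\cdots\Lambda_n)$, in Sweedler's notation. In this
generality the indicators are algebraic integers, but they need not be
rational. One calls $G$ an \emph{$FSZ$-group} if all indicators of its
Drinfel'd double $D(G)$ are rational integers.

\medskip
This notion is due to Iovanov, Mason and Montgomery \cite{IMM}, whose main
result has two halves. First, \emph{the groups $S_N$, $A_N$, $PSL_2(q)$,
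$M_{11}$, $M_{12}$ and all regular nilpotent groups are $FSZ$}. (Regular
nilpotent means a direct product of regular $p$-groups.) Second,
\emph{there is an irregular group of order $5^6$ which is not $FSZ$}. We
prove both halves, starting from the indicator formula of \cite{KSZ}. We
also obtain the stronger property $FSZ^+$ of \cite{IMM} for every group in
the first half.

\medskip
The difficult case of the first half is that of $S_N$ and $A_N$. One has to
show that the number of solutions $a$ of $a^n=(au^{-1})^n=g$ does not change
when $g$ is replaced by a coprime power $g^m$. The proof in
\cite[Section 6]{IMM} writes these equations in wreath product coordinates,
determines the kernels of the norm maps that arise, and intersects their
cosets. Etingof \cite{E}, who extended the result to $A\wr S_N$ with $A$
abelian, converts the equations into a linear system indexed by two
partitions and proves by duality a criterion for its solvability.

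We do not solve the equations, or decide when they are solvable. We turn a
solution for $g$ into a solution for $g^m$ by multiplying it by powers of
some of the cycles of $g$. These cycles are selected by K\"onig's theorem on
common transversals. The multiplier is a square, so $A_N$ needs no separate
argument. The norm maps, and the idea of marking a fixed proportion of each
orbit, appear in \cite{IMM}, and the pair of partitions appears in \cite{E}.
What we add is the common transversal and the direct injection that it
provides.

\medskip
The second half was established in \cite{IMM} by a computer search. (The
search found $32$ such groups; we do not repeat this enumeration.)
Schauenburg \cite{S} later found, also by computer, that the simple group
$G_2(5)$ is not $FSZ$. Keilberg \cite{K} gave a proof by hand, for a family
that includes groups of order $p^{p+1}$ for all primes $p\geq5$. His
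mechanism is that the $p^{th}$ power maps inside and outside an abelian
subgroup of index $p$ differ by a factor of $2$, and we use the same
mechanism. In \cite{K} the group and its power maps are obtained by
calculating with powers of a matrix whose entries are binomial coefficients.
We use monomial matrices instead. One power map is then the definition of
the group, and the other is the determinant.

\medskip
Section 2 reduces the $FSZ$ property to an inequality. Section 3 verifies it
for regular nilpotent groups, $PSL_2(q)$, $M_{11}$ and $M_{12}$. These two
sections condense ideas from \cite{IMM}, with proofs included. The new
arguments are in Section 4, on symmetric and alternating groups, and in
Section 5, on the counterexample.

\section{Indicators and the sets $G_n(u,g)$}

Let $G$ be a finite group, and write $C(g)=C_G(g)$ for the centralizer of
$g$. For $u,g\in G$ and $n\geq 1$ put
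\[
G_n(u,g)=\{a\in G \mid a^n=(au^{-1})^n=g\}.
\]
If $a$ lies in this set, then $a$ and $au^{-1}$ commute with $g$, and hence
so does $u$.

\medskip
The irreducible representations of $D(G)$ are labelled by pairs $(u,\eta)$,
where $u$ represents a conjugacy class of $G$ and $\eta$ is an irreducible
character of $C(u)$. Their indicators are algebraic integers, given by
\begin{equation}\label{formula}
\nu_n(u,\eta)=\frac1{|C(u)|}\sum_{g\in C(u)}|G_n(u,g)|\,\eta(g);
\end{equation}
see \cite[Sections 3.2 and 7.4]{KSZ}. Nothing else about Hopf algebras will
be used.

\medskip
Following \cite{IMM}, we call $G$ an \emph{$FSZ^+$-group} if, for all $n$,
all commuting $u,g$ and all $m$ prime to $|G|$, the conjugation actions of
$C(u)\cap C(g)$ on $G_n(u,g)$ and $G_n(u,g^m)$ have the same permutation
character. We say that $G$ \emph{satisfies} $(*)$ if
\begin{equation}\tag{$*$}
|G_n(u,g)|\leq |G_n(u,g^m)|
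\end{equation}
for all $n\geq1$, all $u,g\in G$ and all \emph{odd} $m$ prime to $|G|$.

\begin{lemma}\label{criterion}
If $G$ satisfies $(*)$, then $G$ is $FSZ$. If $C(h)$ satisfies $(*)$ for
every $h\in G$, then $G$ is also $FSZ^+$.
\end{lemma}

\begin{proof}
Every unit modulo $|G|$ has an odd representative. Applying $(*)$ to a unit
and to its inverse gives $|G_n(u,g)|=|G_n(u,g^m)|$ for all $m$ prime to
$|G|$. Each Galois automorphism of the $|G|^{th}$ cyclotomic field sends
$\eta(g)$ to $\eta(g^m)$, for some such $m$ independent of $g$, and so it
permutes the terms of \eqref{formula}. The algebraic integer $\nu_n(u,\eta)$
is therefore rational.

For the second statement, let $h\in C(u)\cap C(g)$ and $H=C(h)$. The number
of fixed points of $h$ on $G_n(u,g^m)$ is $|H_n(u,g^m)|$, which is
independent of $m$ by the first paragraph.
\end{proof}

\section{Groups with regular centralizers}

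In a regular $p$-group we have
\begin{equation}\label{regular}
x^n=y^n \iff (xy^{-1})^n=1
\end{equation}
whenever $n$ is a power of $p$ \cite[Theorem 12.4.4]{H}. The same then holds
for every $n$, because power maps of exponent prime to $p$ are bijective.
Hence \eqref{regular} holds in every regular nilpotent group. These groups
include the abelian ones, and their subgroups are again regular nilpotent.

\begin{proposition}\label{easy}
Suppose that $C(g)$ is regular nilpotent for every $g\in G$ whose order is
not $1,2,3,4$ or $6$. Then $G$ is $FSZ$ and $FSZ^+$.
\end{proposition}

\begin{proof}
The hypothesis passes to subgroups, so it suffices to prove $(*)$. We may
assume that $G_n(u,g)$ is not empty, so that $u\in C(g)$.

If $g$ has order $1,2,3,4$ or $6$, then $g^m=g^{\pm1}$. The map
$a\mapsto ua^{-1}$ injects $G_n(u,g)$ into $G_n(u,g^{-1})$, because
$ua^{-1}=(au^{-1})^{-1}$ and $(ua^{-1}u^{-1})^n=ug^{-1}u^{-1}=g^{-1}$.

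Otherwise \eqref{regular} shows that, for $x\in C(g)$, the equation
$x^n=(xu^{-1})^n$ is equivalent to $u^n=1$. It holds for one $x$, hence for
all. Thus $a\mapsto a^m$ injects $G_n(u,g)$ into $G_n(u,g^m)$.
\end{proof}

\begin{example}{\bf Regular nilpotent groups.}
The Proposition applies to these, and more generally to groups in which all
nonidentity elements have regular nilpotent centralizers.
\end{example}

\begin{example}{\bf The groups $PSL_2(q)$.}
An element $g$ of order greater than $2$ is represented by a nonscalar
matrix $X\in SL_2(q)$. Its trace is nonzero, since otherwise $X^2=-I$. Hence
$YXY^{-1}=\pm X$ forces $YXY^{-1}=X$. The centralizer of a nonscalar
$2\times2$ matrix is abelian, so $C(g)$ is abelian and the Proposition
applies.
\end{example}

\begin{example}{\bf The Mathieu groups $M_{11}$ and $M_{12}$.}
The elements $g$ to be considered have order $5$, $8$, $10$ or $11$, and in
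each case $\langle g\rangle$ has index at most $2$ in $C(g)$ \cite{AT}.
Again $C(g)$ is abelian and the Proposition applies.
\end{example}

\section{Symmetric and alternating groups}

\begin{theorem}\label{symm}
The groups $S_N$ and $A_N$ satisfy $(*)$, and so they are $FSZ$.
\end{theorem}

We use K\"onig's theorem \cite{Ko} in the following form: \emph{given two
partitions of a finite set into blocks of size $l$, some subset meets every
block of both partitions exactly once.} This is also immediate from the
marriage theorem, since any $j$ blocks of one partition contain $jl$ points
and so meet at least $j$ blocks of the other.

\medskip
Fix $n$ and $g\in S_N$, and let $V$ be the abelian group generated by the
disjoint cycles of $g$. A permutation $a$ that commutes with $g$ permutes
these cycles by conjugation. It therefore defines a norm homomorphism
\[
\pi_a:V\to V,\qquad \pi_a(x)=\prod_{i=0}^{n-1}a^ixa^{-i}.
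\]
This map depends only on the coset $Va$, and
\begin{equation}\label{norm}
(xa)^n=\pi_a(x)\,a^n\qquad(x\in V).
\end{equation}

\begin{lemma}\label{key}
If $a^n=b^n=g$, then $\pi_a(x)=\pi_b(x)=g$ for some $x\in V$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of cycles of $g$ of one length $r>1$, and let $g_r$
be their product. It suffices to solve $\pi_a(x)=\pi_b(x)=g_r$ for each
length that occurs, and to multiply the solutions.

Suppose that $c\in\Omega$ lies in an $a$-orbit of size $f$. Then $f$ divides
$n$. Since $a^f$ commutes with $c$, it acts on the support of $c$ as a power
of $c$. Its $(n/f)^{th}$ power acts there as $c$, so $n/f$ is prime to $r$.
The same holds for $b$. Let $l$ be the greatest common divisor of the sizes
$f$ of all $a$-orbits and $b$-orbits on $\Omega$. Then $k=n/l$ is the least
common multiple of the numbers $n/f$, and so is prime to $r$.

Cut the $a$-orbits into blocks of size $l$ in any way, and do the same with
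the $b$-orbits. Let $T\subseteq\Omega$ be a common transversal of these two
partitions, and let $y$ be the product of the cycles in $T$. An $a$-orbit of
size $f$ contains $f/l$ members of $T$, and conjugation by
$1,a,\dots,a^{n-1}$ carries each of them $n/f$ times around the orbit. So
every cycle in $\Omega$ occurs $(f/l)(n/f)=k$ times in $\pi_a(y)$. Thus
$\pi_a(y)=g_r^k$, and likewise $\pi_b(y)=g_r^k$. Take $x=y^{k'}$, where
$kk'\equiv1\pmod r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symm}]
Let $G$ be $S_N$ or $A_N$, and let $m$ be odd. Consider a coset $Va$ with
$a\in G_n(u,g)$. Choose $x$ as in the Lemma for $a$ and $b=au^{-1}$, and put
$z=x^{m-1}$. Being a square, $z$ lies in $G$. If $a'\in Va\cap G_n(u,g)$,
then $a'u^{-1}\in Vb$, and \eqref{norm} gives
\[
(za')^n=\pi_a(z)\,g=g^m,\qquad (za'u^{-1})^n=\pi_b(z)\,g=g^m.
\]
So $a'\mapsto za'$ injects $Va\cap G_n(u,g)$ into $Va\cap G_n(u,g^m)$.
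Summing over the cosets gives $(*)$.
\end{proof}

This completes the first half of the result of \cite{IMM}. A small change in
the argument gives the $FSZ^+$ property and Etingof's extension as well.

\begin{theorem}\label{cent}
Let $A\leq S_N$ be abelian, and let $G$ be its centralizer in $S_N$ or in
$A_N$. Then $G$ satisfies $(*)$.
\end{theorem}

\begin{proof}
Given $g\in G$, put $B=\langle A,g\rangle$. Now let $V$ be the group of
permutations that agree on each $B$-orbit with some element of $B$. It is
abelian, contains $B$, and is normalized by $C_G(g)$. In particular its
squares lie in $G$. The proof of Theorem \ref{symm} therefore applies, once
Lemma \ref{key} is known for this $V$ and for $a,b\in G$.

Let $\Omega$ be the set of $B$-orbits with a given point stabilizer
$K\leq B$. Both $a$ and $b$ permute $\Omega$, and we define $l$, $k$ and $T$
as before. If $\Delta\in\Omega$ lies in an $a$-orbit of size $f$, then $a^f$
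commutes with the regular action of the abelian group $B/K$ on $\Delta$, so
it acts there as an element of $B/K$. Hence $gK$ is an $(n/f)^{th}$ power in
$B/K$, and $(gK)^{f/l}$ is a $k^{th}$ power. The same holds for $b$. The
numbers $f/l$ have greatest common divisor $1$, so $gK=h^kK$ for some
$h\in B$.

Let $x\in V$ act as $h$ on the members of $T$, and trivially elsewhere. By
the count in Lemma \ref{key}, both $\pi_a(x)$ and $\pi_b(x)$ act as $h^k$,
that is as $g$, on every member of $\Omega$, and trivially elsewhere. The
product of these elements $x$ over all $K$ is the one required.
\end{proof}

\begin{corollary}
The groups $S_N$, $A_N$ and $A\wr S_N=A^N\rtimes S_N$, for $A$ finite
abelian, are $FSZ$ and $FSZ^+$.
\end{corollary}

\begin{proof}
Each is a group of the kind in Theorem \ref{cent}; the last is the
centralizer of $A$ acting freely with $N$ orbits. Groups of this kind are
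closed under taking centralizers of elements, so Lemma \ref{criterion}
applies.
\end{proof}

\section{A counterexample}

Let $p\geq5$ be a prime and $\omega=e^{2\pi i/p}$. Let $s$ be the
permutation matrix of a $p$-cycle, so that $\det s=1$, and put
\[
E=\{d\in GL_p(\CC)\mid d \text{ is diagonal and } d^p=(\det d)^2I\}.
\]
This is an abelian group normalized by $s$. Let
$G=E\rtimes\langle s\rangle$.

\begin{theorem}\label{counter}
The group $G$ has order $p^{p+1}$, and $D(G)$ has an irreducible
representation whose $p^{th}$ indicator is the irrational number
$p^{p-3}(\omega^2+\omega^{-2})$.
\end{theorem}

\begin{proof}
Taking determinants in the definition of $E$ gives $(\det d)^p=1$.
Conversely, each $p^{th}$ root of unity $\delta$ is the determinant of
exactly $p^{p-1}$ elements of $E$. Indeed, the first $p-1$ entries may be
any $p^{th}$ roots of $\delta^2$. The determinant then fixes the last entry,
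whose $p^{th}$ power is $\delta^{p-2(p-1)}=\delta^2$, as it should be. So
$|G|=p^{p+1}$.

For $d\in E$ and $0<j<p$, the matrix $(ds^j)^p$ is the product of all the
cyclic shifts of $d$, which is $(\det d)I$. Hence for $a\in G$,
\begin{equation}\label{power}
a^p=\begin{cases}(\det a)^2I&\text{if } a\in E,\\
(\det a)I&\text{if } a\notin E.\end{cases}
\end{equation}

Choose $u\in Es$ with $\det u=\omega$. We solve $a^p=b^p$, where
$b=au^{-1}$, so that $\det a=\omega\det b$. The elements $a$ and $b$ cannot
both lie in $E$, and by \eqref{power} they cannot both lie outside $E$. If
$a\in E$, the equation reads $(\det a)^2=\det b$. This means
$\det a=\omega^{-1}$, and then $a^p=\omega^{-2}I$. If $b\in E$, it reads
$\det a=(\det b)^2$. This means $\det b=\omega$, and then $a^p=\omega^2I$.
Therefore
\[
|G_p(u,g)|=\begin{cases}p^{p-1}&\text{if } g=\omega^{\pm2}I,\\
0&\text{otherwise.}\end{cases}
\]

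Finally, a diagonal matrix commuting with $u$ is scalar, and the scalars in
$E$ are the powers of $\omega I=u^p$. Since $G=E\langle u\rangle$, it
follows that $C(u)=\langle u\rangle$ has order $p^2$. For the character
$\eta$ with $\eta(u)=e^{2\pi i/p^2}$, formula \eqref{formula} gives
$\nu_p(u,\eta)=p^{p-3}(\omega^2+\omega^{-2})$. This number has degree
$(p-1)/2>1$ over the rationals.
\end{proof}

\begin{corollary}
There is an irregular group of order $5^6$ and exponent $5^2$ that is not
$FSZ$. Its double has the fifth indicator $-25(1+\sqrt5)/2$.
\end{corollary}

\begin{proof}
Take $p=5$. The exponent is read off from \eqref{power}, and $G$ is
irregular by Proposition \ref{easy}.
\end{proof}

\begin{thebibliography}{IMM}

\bibitem[AT]{AT} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem[E]{E} P. Etingof, On some properties of quantum doubles of finite
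groups, \emph{J. Algebra} 394 (2013), 1--6; arXiv:1208.4874.

\bibitem[H]{H} M. Hall, Jr., \emph{The Theory of Groups}, Macmillan, New
York, 1959.

\bibitem[IMM]{IMM} M. Iovanov, G. Mason and S. Montgomery, $FSZ$-groups and
Frobenius-Schur indicators of quantum doubles, \emph{Math. Res. Lett.} 21
(2014), 757--779; arXiv:1208.4153. References are to the arXiv version.

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher
Frobenius-Schur indicators, \emph{Mem. Amer. Math. Soc.} 181 (2006),
no.~855.

\bibitem[K]{K} M. Keilberg, Examples of non-$FSZ$ $p$-groups for primes
greater than three, arXiv:1610.00066.

\bibitem[Ko]{Ko} D. K\"onig, \"Uber Graphen und ihre Anwendung auf
Determinantentheorie und Mengenlehre, \emph{Math. Ann.} 77 (1916), 453--465.

\bibitem[LM]{LM} V. Linchenko and S. Montgomery, A Frobenius-Schur theorem
for Hopf algebras, \emph{Algebr. Represent. Theory} 3 (2000), 347--355.

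\bibitem[S]{S} P. Schauenburg, Higher Frobenius-Schur indicators for
Drinfeld doubles of finite groups through characters of centralizers,
arXiv:1604.02378.

\end{thebibliography}

\end{document}
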